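\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lev}{lev}
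\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Primitive $\ast$-regularity of exponential Lie groups\\
is not an algebraic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} A locally compact group $G$ is primitive
$\ast$-regular if the kernel in $L^1(G)$ of every irreducible unitary
representation is dense in its kernel in $C^\ast(G)$. For exponential Lie
groups, Boidol showed that the same property for all unitary representations
is an algebraic condition on the Lie algebra. We prove that no such condition
exists for primitive $\ast$-regularity. We construct exponential Lie groups
$G_\theta$, with structure constants depending affinely on $\theta\in\R$,
which are primitive $\ast$-regular if and only if $\theta$ is rational. For
irrational $\theta$ the property fails at the generic irreducible
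representation. The proof rests on a necessary and sufficient criterion for a
class of exponential groups, in terms of zero sets of a commutative Beurling
algebra, and on a construction of functions with prescribed semialgebraic
zeros in that algebra.

\section{Introduction}

Let $\pi$ and $\rho$ be unitary representations of a locally compact group
$G$. We write $\rho\prec\pi$ if
$\ker_{C^\ast(G)}\pi\subset\ker_{C^\ast(G)}\rho$. A function $F\in L^1(G)$
\emph{separates $\pi$ from $\rho$} if $\pi(F)=0$ and $\rho(F)\neq0$. The
following terminology is that of Section~1 of~\cite{Ung1}.

\begin{defn}
The ideal $\ker_{C^\ast(G)}\pi$ is \emph{$L^1$-determined} if
$\ker_{L^1(G)}\pi$ is dense in it. Equivalently, $\pi$ can be separated from
every irreducible $\rho$ with $\rho\not\prec\pi$. The group $G$ is
\emph{$\ast$-regular} if this holds for all $\pi$, and \emph{primitive
$\ast$-regular} if it holds for all irreducible $\pi$.
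\end{defn}

Groups of polynomial growth, and hence connected nilpotent Lie groups, are
$\ast$-regular~\cite{BLSV}. Boidol proved in~\cite{Boid} that an exponential
Lie group is $\ast$-regular if and only if its Lie algebra $\fg$ satisfies
\begin{itemize}
\item[(R)] every $l\in\fg^\ast$ vanishes on the intersection $\fm^\infty$ of
the descending central series of $\fm=\fg_l+[\fg,\fg]$.
\end{itemize}
Ungermann took up the corresponding problem for primitive $\ast$-regularity.
In \cite{Ung1} and \cite{Ung2} he gave sufficient criteria, which establish
the property for all exponential groups of dimension at most~$7$. He left open
which exponential groups have it, and whether any of them fails to have it. We
know of no later published progress on this problem; see \cite{AT} for a
recent account of $\ast$-regularity in general.

Our main result shows that the answer depends on arithmetic properties of the
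roots. Here $\mcK:\fg^\ast\to\widehat G$ denotes the Kirillov map.

\begin{thm}\label{thm:main}
There are exponential Lie groups $G_\theta$, $\theta\in\R$, of dimension $24$,
whose structure constants are affine functions of $\theta$, with the following
properties.
\begin{enumerate}[(i)]
\item If $\theta$ is rational, then $G_\theta$ is primitive $\ast$-regular.
\item If $\theta$ is irrational, then $\ker_{C^\ast(G_\theta)}\mcK(l)$ fails to
be $L^1$-determined for all $l\in\fg_\theta^\ast$ outside a proper algebraic
subset.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $N\ge24$. The set of structure constants in $\R^{N^3}$ of primitive
$\ast$-regular exponential Lie groups of dimension $N$ meets a certain affine
line exactly in the points with rational parameter. Hence this set is not
semialgebraic, is not definable in any o-minimal expansion of the real field,
and is not a $G_\delta$.
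\end{cor}

\begin{proof}
Use the groups $G_\theta\times\R^{N-24}$. The second factor does not affect
primitive $\ast$-regularity. Indeed, irreducible representations that restrict
to different characters of it are always separated, and if the characters
agree, the factor can be integrated out.
\end{proof}

In each dimension, (R) is a first order statement about the structure
constants in the ordered field $\R$. By the Tarski--Seidenberg theorem,
Corollary~\ref{cor:main} excludes every criterion of this kind for primitive
$\ast$-regularity, whatever its complexity.

In Sections \ref{sec:weight} and \ref{sec:orbits} we introduce a class of
exponential groups for which we can characterize primitive $\ast$-regularity:
certain orbit closures in a vector space have to be zero sets of a Beurling
algebra (Theorem~\ref{thm:criterion}). The functions in this algebra are
analytic along a family of parallel fibres. Section~\ref{sec:zeros} shows that
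a semialgebraic set which meets each fibre in finitely many affine subspaces
is nevertheless a zero set. In Section~\ref{sec:family} we arrange that an
orbit closure meets a fibre in a union of lines whose slopes are governed by a
rotation through the angle $\pi\theta$. There are finitely many lines if
$\theta$ is rational. Otherwise they fill a sector, and an analytic function
vanishing on a sector vanishes identically. We do not obtain a geometric
criterion for all exponential groups, and we do not claim that $24$ is the
least possible dimension.

The appearance of exponential weights in corners of group algebras is due to
Leptin and Poguntke \cite{LepPog,Pog}, and the resulting analyticity is the
classical obstruction to $\ast$-regularity. Our construction is modelled on
the smallest non-$\ast$-regular example, the algebra $\fg_{4,9}(0)$ discussed
in Section~6 of~\cite{Ung1}. Separating functions that are polynomial in some
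variables and only finitely differentiable in others occur already in the
``separating triples'' of~\cite{Ung2}.

We use the following facts about an exponential group $G$; see \cite{Bern}
and~\cite{LepLud}.
\begin{enumerate}[(K1)]
\item $\mcK$ is surjective, and $\mcK(l')\prec\mcK(l)$ if and only if $l'$
lies in the closure of $\Ad^\ast(G)l$.
\item If $\fa$ is an abelian ideal, then $\mcK(l)$ is induced from a
polarization containing $\fa$. Thus the spectrum of $\mcK(l)|\exp\fa$ is the
closure of the $G$-orbit of $l|\fa$.
\item If $\fn\supset[\fg,\fg]$ is an ideal, then $\mcK(l)|\exp\fn$ is weakly
equivalent to the $G$-orbit of $\mcK(l|\fn)$, and $\Ad^\ast(G)l$ is invariant
under translation by $(\fg_l+\fn)^\perp$. Compare Lemma~4.1 and the proof of
Proposition~2.14 in~\cite{Ung1}.
\end{enumerate}
We also use that a unipotent linear action of a vector group has closed orbits
and connected stabilizers, see Section~3.1 of~\cite{CorGre}.

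\section{Passing to a weighted group algebra}\label{sec:weight}

\begin{defn}\label{def:system}
A \emph{dilation system} consists of a finite-dimensional real vector space
$\Lambda=\R^d\times\Lambda_0$, a unipotent linear action of $U=\R^k$ on
$\Lambda$, and a linear one-parameter group $(\delta_t)_{t>0}$ on $\Lambda$
such that
\begin{enumerate}[(i)]
\item $U$ fixes $\R^d\times\{0\}$ pointwise,
\item $\delta_t(y,n)=(y,\delta_tn)$, where the generator of $\delta_t$ on
$\Lambda_0$ is semisimple and its eigenvalues have positive real part,
\item $\delta_t\circ u\circ\delta_t^{-1}$ is the action of $t^{-2}u$, for all
$u\in U$.
\end{enumerate}
\end{defn}

The group $H=U\rtimes\R_{>0}$ defined by (iii) acts on $\Lambda$, on the
quotient $\Lambda_0$ of $\Lambda$ by $\R^d\times\{0\}$, and on
$V=\Lambda^\ast$. We identify $V^\ast$ with $\Lambda$. The annihilator $V_0$
of $\R^d\times\{0\}$ in $V$ has dual $\Lambda_0$. Put $S=V\rtimes H$. As $H$
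fixes the vectors $(e_j,0)$, the map
\[\eps:S\to\R^d,\qquad \eps(v,h)=\bigl(v(e_1,0),\dots,v(e_d,0)\bigr)\]
is a homomorphism. Let $B=\R^d\times\R^d\times\R$ be the Heisenberg group with
product
\[(p,q,z)(p',q',z')=\bigl(p+p',\,q+q',\,z+z'+\tfrac12(q\cdot p'-p\cdot q')\bigr)\]
and center $Z$. An element $a\in\R^d$ acts on $B$ by
$(p,q,z)\mapsto(e^ap,e^{-a}q,z)$, coordinatewise. Letting $S$ act through
$\eps$, we define \emph{the group of the dilation system} to be
\[G=B\rtimes S .\]

The Lie algebra of $S$ is $\fs=V\oplus\fu\oplus\R D$, where $D$ generates
$\R_{>0}$. It contains the nilpotent ideals
\[\fr=V_0\oplus\fu\quad\subset\quad\fn=V\oplus\fu ,\]
and $[\fs,\fs]=\fr$. The eigenvalues of $\ad D$ on $\fr$ have negative real
part. The non-zero roots of $\fg$ are the multiples of the $D$-coordinate by
these eigenvalues, and the functionals $\pm\eps_j$. Hence $S$ and $G$ are
exponential. Moreover $\ad\xi$ is invertible on $\fr$ whenever $\xi$ has
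non-zero $D$-coordinate. If such a $\xi$ stabilizes a functional $l$, then
\begin{equation}\label{equ:stab}
l(\fr)=l([\xi,\fr])=0 .
\end{equation}

\begin{lem}\label{lem:quotient}
The group $G/Z$ is $\ast$-regular.
\end{lem}

\begin{proof}
We check (R) for its Lie algebra $\dot\fg$. The commutator ideal is the direct
sum of $\fr$ and the two-dimensional ideals $\fp_j$ belonging to the
coordinates $p_j,q_j$. Let $l\in\dot\fg^\ast$, and let $\fa$ be the sum of
those ideals among $\fr,\fp_1,\dots,\fp_d$ on which $l$ vanishes. Let
$\xi\in\dot\fg_l$. If $\xi$ has non-zero $D$-coordinate, then $\fr\subset\fa$
by~\eqref{equ:stab}. If $\eps_j(\xi)\ne0$, then $\fp_j\subset\fa$ for the same
reason. So all roots of $\dot\fg/\fa$ vanish on
$\fm=\dot\fg_l+[\dot\fg,\dot\fg]$. Thus $\fm/\fa$ is nilpotent, and
$\fm^\infty\subset\fa\subset\ker l$.
\end{proof}

For $\kappa\neq0$ and $a\in\R^d$ define unitary operators on $L^2(\R^d)$ by
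\[\sigma_\kappa(p,q,z)\xi\,(x)=e^{i\kappa(z+q\cdot x-p\cdot q/2)}\xi(x-p),
\qquad R_a\xi\,(x)=e^{-\sum a_j/2}\,\xi(e^{-a}x).\]
Conjugation by $R_a$ implements the action of $a$ on $B$. By the Stone--von
Neumann theorem, the irreducible representations of $G$ with central character
$e^{i\kappa z}$ are precisely the representations
\[\pi_{\kappa,\tau}(b,s)=\sigma_\kappa(b)R_{\eps(s)}\otimes\tau(s),
\qquad\tau\in\widehat S .\]
Let $\omega(a)=\exp\bigl(\frac12\sum_j|a_j|\bigr)$. We also write $\omega$ for
the weight $\omega\circ\eps$ on $S$ and on its subgroups.

\begin{prop}\label{prop:weight}
Let $\kappa\ne0$ and $\tau,\tau'\in\widehat S$.
\begin{enumerate}[(i)]
\item $\pi_{\kappa,\tau}$ can be separated from $\pi_{\kappa,\tau'}$ by a
function in $L^1(G)$ if and only if $\tau$ can be separated from $\tau'$ by a
function in $L^1(S,\omega)$.
\item $\pi_{\kappa,\tau'}\prec\pi_{\kappa,\tau}$ if and only if
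$\tau'\prec\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$ be the unit vector proportional to $e^{-|x|^2/2}$ and $P$ the
projection onto $\C\xi$. Put
$k_a(p,q)=\langle\sigma_\kappa(p,q,0)R_a\xi,\xi\rangle$. A Gaussian integral
gives
\[|k_a(p,q)|=\prod_{j=1}^d(\cosh a_j)^{-1/2}
\exp\Bigl(-\frac{p_j^2+\kappa^2e^{2a_j}q_j^2}{2(1+e^{2a_j})}\Bigr).\]
Hence $\|k_a\|_\infty\le C\omega(a)^{-1}$ and $\|k_a\|_1\le C\omega(a)$, with
$C$ independent of $a$. Choose $\chi\in L^1(\R)$ with
$\int\chi(z)e^{i\kappa z}dz=1$ and set
\[\Phi_a(p,q,z)=(|\kappa|/2\pi)^d\;\overline{k_a(p,q)}\;\chi(z).\]
The orthogonality relations for $\sigma_\kappa$ say that
$\sigma_\kappa(\Phi_a)R_a=P$. For $f\in L^1(S,\omega)$ the function
$F(b,s)=\Phi_{\eps(s)}(b)f(s)$ therefore lies in $L^1(G)$, and
\begin{equation}\label{equ:lift}
\pi_{\kappa,\tau}(F)=P\otimes\tau(f)\qquad\text{for all }\tau .
\end{equation}
This proves the if-part of (i).

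Conversely let $F\in L^1(G)$ separate $\pi_{\kappa,\tau}$ from
$\pi_{\kappa,\tau'}$. The set $\sigma_\kappa(B)\xi$ is total. After
translating $F$ on both sides by elements of $B$, we may thus assume
$(P\otimes1)\pi_{\kappa,\tau'}(F)(P\otimes1)\ne0$. The function
\[f(s)=\int_BF(b,s)\,\langle\sigma_\kappa(b)R_{\eps(s)}\xi,\xi\rangle\,db\]
lies in $L^1(S,\omega)$ by the bound on $\|k_a\|_\infty$. The compression of
$\pi_{\kappa,\tau}(F)$ by $P\otimes1$ is $P\otimes\tau(f)$, and likewise
for~$\tau'$. So $f$ separates $\tau$ from $\tau'$.

In (ii) the if-part holds because tensor products preserve weak
containment~\cite{Fell}. The only-if-part follows by taking norms
in~\eqref{equ:lift}.
\end{proof}

Irreducible representations of $G$ with different central characters are
separated by functions $\chi\ast F$ with $\chi\in L^1(Z)$. Those with trivial
central character are covered by Lemma~\ref{lem:quotient}, since $L^1(G)$ maps
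onto $L^1(G/Z)$. Proposition~\ref{prop:weight} now gives

\begin{cor}\label{cor:weight}
$G$ is primitive $\ast$-regular if and only if, for all
$\tau,\tau'\in\widehat S$ with $\tau'\not\prec\tau$, some function in
$L^1(S,\omega)$ separates $\tau$ from $\tau'$.
\end{cor}

\section{Orbit closures in the dual of an abelian normal
subgroup}\label{sec:orbits}

Let $\mcA$ be the algebra of the Fourier transforms
$\widehat\varphi(\lambda)=\int_V\varphi(v)e^{i\lambda(v)}dv$ of the functions
$\varphi\in L^1(V,\omega)$. It is an $H$-invariant algebra of continuous
functions on $\Lambda$. It contains all functions
\begin{equation}\label{equ:test}
(y,n)\mapsto c(n)\,P(y)\,e^{-|y|^2},
\end{equation}
where $P$ is a polynomial and $c$ is either a Schwartz function or a compactly
supported $C^r$-function with $r>\dim\Lambda_0$.

\begin{defn}
A subset $X$ of $\Lambda$ is a \emph{zero set} if for every $\lambda\notin X$
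some function in $\mcA$ vanishes on $X$ but not at $\lambda$. The
\emph{fibres} of $X$ are the sets $X_n=\{y\in\R^d:(y,n)\in X\}$.
\end{defn}

Intersections of zero sets are zero sets. By \eqref{equ:test}, points are zero
sets, and so is $\R^d\times M$ for every closed $M\subset\Lambda_0$.

\begin{lem}\label{lem:level}
Let $\lambda=(y,n)$ with $n\neq0$. There is a continuous function
$\lev:\Lambda_0\to[0,\infty)$ such that $\lev(\delta_tun)=t$ for all $t>0$ and
$u\in U$.
\end{lem}

\begin{proof}
Write $\Lambda_0=\bigoplus_{a>0}\Lambda^a$ according to the real parts $a$ of
the eigenvalues of the generator of $\delta_t$. Choose norms with
$|\delta_tn'|=t^a|n'|$ on $\Lambda^a$. By
Definition~\ref{def:system}.(iii), $\fu$ maps $\Lambda^a$ into
$\Lambda^{a-2}$. If $a$ is maximal such that the component $n_a$ of $n$ is
non-zero, then $(un)_a=n_a$ for all $u\in U$. Put
$\lev(n')=(|n'_a|/|n_a|)^{1/a}$.
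\end{proof}

We call $\lev(n')$ the \emph{level} of $(y',n')$. Since $U$-orbits are closed,
the points of $\overline{H\lambda}$ of level $t>0$ form the set
$\delta_tU\lambda$. Those of level $0$ are the limits of the convergent
sequences $\delta_{t_k}u_k\lambda$ with $t_k\to0$. The same description holds
for $\overline{Hn}\subset\Lambda_0$. Furthermore the stabilizer of $\lambda$
in $H$ is a linear subspace $K$ of~$U$. In particular it is normal in $H$.

\begin{lem}\label{lem:closure}
Let $l\in\fs^\ast$ with $l|\fr\ne0$. Let $O$ be its coadjoint orbit and
$\lambda=l|V$. Suppose that $l'\in\fs^\ast$ satisfies
$l'|V\in\overline{H\lambda}$ and $l'|\fr\in\overline{O|\fr}$. Then
$l'\in\overline O$.
\end{lem}

\begin{proof}
By \eqref{equ:stab} we have $\fs_l\subset\fn$, so that $O=O+\fn^\perp$
by~(K3). It suffices therefore to show $l'|\fn\in\overline{O|\fn}$. Write
$l|\fn=(\lambda,\eta)$ and $l'|\fn=(\lambda',\eta')$ in
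$\fn^\ast=\Lambda\times\fu^\ast$. Let $K$ be the stabilizer of $\lambda$ in
$U$, which is the same for all points of $H\lambda$. The group $U$ is abelian
and does not change $\eta$. The group $V$ fixes $\lambda$ and moves $\eta$
through $\eta+K^\perp$. Finally $\delta_t$ multiplies $\eta$ by $t^2$. Thus
\begin{equation}\label{equ:orbit}
O|\fn=\bigcup_{t>0}\;\delta_tU\lambda\times(t^2\eta+K^\perp).
\end{equation}
Let $\lambda=(y,n)$ and $\lambda'=(y',n')$. If $n=0$, then $H$ fixes
$\lambda$. In this case the hypotheses say that $\lambda'=\lambda$ and
$\eta'\in[0,\infty)\eta$, and the claim is clear.

If $n\ne0$, then the closed condition $\eta'\in\lev(n')^2\eta+K^\perp$ holds
on $O|\fr$, and hence for $l'$. Choose $t_k$ and $u_k$ with
$\delta_{t_k}u_k\lambda\to\lambda'$. Then $t_k\to\lev(n')$, and
\eqref{equ:orbit} shows that $(\lambda',\eta')\in\overline{O|\fn}$.
\end{proof}

Let $\lambda=(y,n)$ with $n\ne0$ and stabilizer $K$. For every $\mu\in\Lambda$
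fixed by $K$ we have the induced representation
\[\rho_\mu(v,h)\xi\,(x)=e^{i(x\mu)(v)}\,\xi(h^{-1}x)\]
of $S$ in $L^2(H/K)$. The spectrum of $\rho_\mu|V$ is $\overline{H\mu}$. By
Mackey's criterion $\rho_\lambda$ is irreducible, because $V\rtimes K$ is the
stabilizer of $\lambda$ in $S$.

\begin{thm}\label{thm:criterion}
The group $G$ of a dilation system is primitive $\ast$-regular if and only if
the closure of every $H$-orbit in $\Lambda$ is a zero set. If
$\overline{H\lambda}$ is not a zero set, then the kernel of
$\pi_{\kappa,\rho_\lambda}$ is not $L^1$-determined for any $\kappa\ne0$.
\end{thm}

\begin{proof}
Suppose that all orbit closures are zero sets. We verify the condition of
Corollary~\ref{cor:weight}. Let $\tau=\mcK(l)$ and $\tau'=\mcK(l')$ with
$\tau'\not\prec\tau$, and let $O$ be the orbit of $l$. It is enough to find a
measure $\nu$ on $S$ with $\int\omega\,d|\nu|<\infty$, $\tau(\nu)=0$ and
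$\tau'(\nu)\ne0$. Then $\nu\ast f$ separates $\tau$ from $\tau'$ for a
suitable $f\in C_c(S)$.

If $l|\fr=0$, then $\tau$ is a character. Choose $s\in S$ with
$\tau'(s)\neq\tau(s)1$, and let $\nu$ be the point mass at $s$ minus $\tau(s)$
times the point mass at the identity.

Now let $l|\fr\ne0$. By (K1) and Lemma~\ref{lem:closure} one of the following
two cases occurs.
\begin{enumerate}[(a)]
\item $l'|\fr\notin\overline{O|\fr}$. Put $R=\exp\fr$. Then
$\tau'|R\not\prec\tau|R$, by (K3) for $S$ and (K1) for $R$. Since $R$ is
nilpotent, it is $\ast$-regular, so some $\nu\in L^1(R)$ separates $\tau|R$
from $\tau'|R$. This suffices because $\omega=1$ on $R$.
\item $l'|V\notin\overline{H(l|V)}$. By assumption there is
$\nu\in L^1(V,\omega)$ such that $\widehat\nu$ vanishes on
$\overline{H(l|V)}$ but not at $l'|V$. By (K2) we get $\tau(\nu)=0$ and
$\tau'(\nu)\ne0$.
\end{enumerate}

Conversely suppose that $X=\overline{H\lambda}$ is not a zero set. Then $X$ is
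not a point, so $\lambda=(y,n)$ with $n\neq0$. There is $\mu\notin X$ such
that every function in $\mcA$ which vanishes on $X$ vanishes at $\mu$. By
$H$-invariance all these functions vanish on $H\mu$. For $k\in K$ and $v\in V$
the function $\lambda'\mapsto(k\lambda'-\lambda')(v)\,e^{-|\lambda'|^2}$ is
one of them. Hence $K$ fixes $\mu$, and $\rho_\mu$ is defined.

Let $f\in L^1(S,\omega)$. Integration of $f$ over the cosets of $K$ yields
functions $f_h\in L^1(V,\omega)$, defined for almost all $h\in H/K$, such that
\[\rho_\mu(f)\xi\,(x)=\int_{H/K}\widehat{f_h}(x\mu)\,\xi(h^{-1}x)\,dh .\]
The same formula holds with $\lambda$ in place of $\mu$. If
$\rho_\lambda(f)=0$, then the integral kernel of $\rho_\lambda(f)$ vanishes
almost everywhere. By continuity $\widehat{f_h}=0$ on $X$ for almost all $h$.
It follows that $\widehat{f_h}=0$ on $H\mu$ for these $h$, and so
$\rho_\mu(f)=0$.

On the other hand $\rho_\mu\not\prec\rho_\lambda$, as one sees by restricting
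to $V$. So there is an irreducible $\tau'\prec\rho_\mu$ with
$\tau'\not\prec\rho_\lambda$. We have just shown that no function in
$L^1(S,\omega)$ separates $\rho_\lambda$ from $\tau'$. Now apply
Proposition~\ref{prop:weight}.
\end{proof}

\section{Zero sets of the Beurling algebra}\label{sec:zeros}

We need one necessary and one sufficient condition for a set to be a zero set.

\begin{lem}\label{lem:necessary}
If $X$ is a zero set, then every fibre of $X$ with an interior point is equal
to $\R^d$.
\end{lem}

\begin{proof}
For $\varphi\in L^1(V,\omega)$ and fixed $n$, the function
$y\mapsto\widehat\varphi(y,n)$ extends holomorphically to the tube
$\{\,|\im y_j|<\frac12\text{ for all }j\,\}$.
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $X\subset\Lambda$ be closed and semialgebraic. If each fibre of $X$ is a
finite (possibly empty) union of affine subspaces, then $X$ is a zero set.
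\end{prop}

The difficulty is that the number and the dimensions of these subspaces jump,
and that subspaces may escape to infinity, whereas analyticity in $y$ forbids
any cutoff in this variable. We proceed one stratum at a time. For
stratifications, tubular neighbourhoods and \L ojasiewicz inequalities we
refer to Chapter~9, Section~8.9 and Section~2.6 of~\cite{BCR}. We also use
that each closed semialgebraic set is the set of zeros of a semialgebraic
$C^r$-function, see Section~4 of~\cite{DM}. This provides semialgebraic $C^r$
cutoff functions.

\begin{proof}
Fix $(y_0,n_0)\notin X$, an integer $r>\dim\Lambda_0$, and a closed ball $Q$
centered at $n_0$. Call $F(y,n)$ \emph{admissible} if it is a real polynomial
in $y$ whose coefficients are semialgebraic $C^r$-functions on $\Lambda_0$,
and $F(y_0,n_0)\ne0$. By~\eqref{equ:test} it suffices to find an admissible
$F$ which vanishes on $X\cap(\R^d\times Q)$. One then multiplies $F$ by
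$e^{-|y|^2}$ and by a smooth function of $n$ that is supported in $Q$ and
non-zero at $n_0$.

\emph{Stratification.} We describe an affine subspace $A\subset\R^d$ by its
point $a$ nearest to the origin and the orthogonal projection $\Pi$ onto
$A-a$. The triples $(n,a,\Pi)$ for which $A$ is a maximal affine subspace of
$X_n$ form a semialgebraic set with finite fibres over $\Lambda_0$. Hence $Q$
has a finite partition into Nash submanifolds, called strata, with the
following properties. The set $\{n_0\}$ is a stratum. For each stratum $C$ the
frontier $\overline C\setminus C$ is a union of strata of smaller dimension.
Over $C$ the fibre $X_n$ is the union of finitely many \emph{branches} $A(n)$,
each given by Nash maps $a(n)$ and $\Pi(n)$.

We enlarge a closed union $Y$ of strata step by step, together with an
admissible $F$ vanishing on $X\cap(\R^d\times Y)$. We start with $Y=\{n_0\}$
and $F=\prod_A\dist(y,A)^2$, where $A$ runs through the maximal affine
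subspaces of $X_{n_0}$. Given $Y$ and $F$, let $C$ be a stratum of least
dimension not contained in $Y$. Then $\overline C\setminus C\subset Y$. Fix a
branch $A(n)$ over $C$.

\emph{The correction over $C$.} Let $\|\cdot\|$ be the Euclidean norm of the
coefficients of a polynomial in $y$. For $n\in C$ put
\[g(y,n)=F\bigl(a(n)+\Pi(n)y,\,n\bigr),\qquad
e=\frac{g+\|g\|^2\,\langle y,a\rangle\,F}{1+\|g\|^2|a|^2}\;.\]
The coefficients of $e$ are semialgebraic $C^r$-functions on $C$. For
$y\in A(n)$ we have $g=F$ and $\langle y,a\rangle=|a|^2$. Therefore
\begin{equation}\label{equ:agree}
e(y,n)=F(y,n)\qquad\text{for }n\in C,\ y\in A(n).
\end{equation}
We claim that $\|e(\cdot,n)\|\to0$ as $n\in C$ tends to a point $n'\in Y$.
Since $\|F\|$ is bounded on $Q$, there is a constant $c$ with
\[\|e\|\le\frac{\|g\|+c\,\|g\|^2|a|}{1+\|g\|^2|a|^2}\;.\]
Passing to subsequences, we may assume that either $|a|\to\infty$ or $(a,\Pi)$
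converges. In the first case the right hand side is at most
$(\frac12+c)/|a|$, which tends to~$0$. In the second case the limiting affine
subspace lies in $X_{n'}$ because $X$ is closed. As $F(\cdot,n')$ vanishes on
$X_{n'}$, we get $\|g\|\to0$. This proves the claim.

\emph{Extension and smoothing.} Let $\varrho:W\to C$ be a Nash retraction of
an open semialgebraic neighbourhood $W$ of $C$. After shrinking $W$ we have
\[|n-\varrho(n)|<\tfrac12\dist(\varrho(n),Y)\qquad(n\in W).\]
Then $W$ is bounded and disjoint from $Y$. Moreover $n\to n'\in Y$ in $W$
implies $\varrho(n)\to n'$. The set $C$ is closed in $\Lambda_0\setminus Y$.
So there is a semialgebraic $C^r$-function
$\chi:\Lambda_0\setminus Y\to[0,1]$ which equals $1$ on $C$ and whose support
in $\Lambda_0\setminus Y$ lies in $W$. Define
$\tilde e(y,n)=\chi(n)\,e(y,\varrho(n))$ for $n\in W$, and $\tilde e=0$
otherwise.

The coefficients of $\tilde e$ are semialgebraic, compactly supported, $C^r$
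outside $Y$, and zero on $Y$. By the claim they are continuous. The
\L ojasiewicz inequalities give $c,\alpha,L>0$ such that, outside $Y$,
\[\|\tilde e\|\le c\dist(n,Y)^\alpha,\qquad
\|\partial_n^\beta\tilde e\|\le c\dist(n,Y)^{-L}\quad(|\beta|\le r).\]
By the Leibniz rule, the derivatives of $\tilde e^{\,N}$ of order at most $r$
are $O\bigl(\dist(n,Y)^{(N-r)\alpha-rL}\bigr)$ near $Y$. For large $N$ this
exponent exceeds $1$, so that $\tilde e^{\,N}$ has $C^r$-coefficients on all
of $\Lambda_0$.

The function $F_A=F^N-\tilde e^{\,N}$ coincides with $F^N$ over $Y$. In
particular it is admissible and vanishes on $X\cap(\R^d\times Y)$.
By~\eqref{equ:agree} it also vanishes on the branch $A(n)$ for all $n\in C$.
Thus $F\prod_AF_A$, the product taken over all branches over $C$, is
admissible and vanishes on $X\cap(\R^d\times(Y\cup C))$. The set $Y\cup C$ is
closed, and after finitely many steps we reach $Y=Q$.
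\end{proof}

A semialgebraic subset of $\R$ is finite or contains an interval. Hence the
two conditions complement each other when $d=1$, and
Theorem~\ref{thm:criterion} yields

\begin{cor}
Suppose that $d=1$ and that the generator of $\delta_t$ has rational
eigenvalues. Then $G$ is primitive $\ast$-regular if and only if every fibre
of every $H$-orbit closure is finite or equal to $\R$.
\end{cor}

\section{A family of examples}\label{sec:family}

Let $d=2$, and let $\Lambda_0=\R^2\times\R\times\R\times\C^2\times\C^2$ have
the coordinates $n=(\alpha,\beta,\gamma,m,c)$. We write the elements of
$U=\R^4$ as $(x,u,u_3)$ with $u=(u_1,u_2)$. They act by
\begin{align*}
y&\mapsto y+x\alpha+\beta u+\gamma xu, &
m_1&\mapsto m_1+c_1u_1,\\
\alpha&\mapsto\alpha+\gamma u, &
m_2&\mapsto m_2+c_2(u_2+iu_3),\\
\beta&\mapsto\beta+\gamma x,
\end{align*}
and they fix $\gamma$ and $c$. For $t>0$ and $\zeta\in\T^2$ put
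\begin{align*}
d_t(y,n)&=(y,\;t^2\alpha,\;t^2\beta,\;t^4\gamma,\;tm,\;t^3c),\\
r_\zeta(y,n)&=\bigl(y,\;\alpha,\;\beta,\;\gamma,\;(\zeta_1m_1,\zeta_2m_2),\;
(\zeta_1c_1,\zeta_2c_2)\bigr).
\end{align*}
The rotations $r_\zeta$ commute with $U$ and with $d_t$. For $\theta\in\R$ let
\[\delta_t=d_t\;r_{(t^i,\,t^{i\theta})}\,.\]
The formulas show that this is a dilation system. We define $G_\theta$ to be
its group. Then $\dim G_\theta=\dim B+\dim V+\dim H=5+14+5=24$. The parameter
enters the structure constants only through $\ad D$, which is affine
in~$\theta$.

Let $T$ be the closure of $\{(t^i,t^{i\theta}):t>0\}$ in $\T^2$. Each point of
$T$ is a limit of such pairs with $t\to0$. If $\theta$ is irrational, then
$T=\T^2$ by Kronecker's theorem. If $\theta$ is rational, then $T$ is an
algebraic circle on which $\zeta\mapsto\zeta_1$ is finite-to-one.

Fix $\lambda^0=(y^0,n^0)$ with $n^0\ne0$, and let $X=\overline{H\lambda^0}$.
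If we use the standard norms in Lemma~\ref{lem:level}, the level is invariant
under all $r_\zeta$. Let $X^0$ be the part of $X$ of level $0$. Let $L$ be the
set of limits of convergent sequences of points of $d_{t_k}U\lambda^0$ with
$t_k\to0$. It is closed.

\begin{lem}\label{lem:rotate}
$X^0=\bigcup_{\zeta\in T}r_\zeta L$.
\end{lem}

\begin{proof}
The inclusion $\subset$ follows from the compactness of $T$. If
$\lambda\in L$, then the semialgebraic function
$t\mapsto\dist(\lambda,d_tU\lambda^0)$ has lower limit $0$ for $t\to0$. Being
monotone near $0$, it has limit $0$. So $\lambda$ can be approximated along
any sequence $t_k\to0$. Choosing this sequence with
$(t_k^i,t_k^{i\theta})\to\zeta$, we obtain $r_\zeta\lambda\in X^0$.
\end{proof}

Next we compute the fibres of $L$. If $\gamma^0\ne0$, we replace $\lambda^0$
by a point of $U\lambda^0$ with $\alpha^0=0$ and $\beta^0=0$. This changes
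neither $X$ nor $L$.

\begin{lem}\label{lem:fibres}
Let $n=(\alpha,\beta,\gamma,m,c)$ be such that $L_n\ne\emptyset$.
\begin{enumerate}[(i)]
\item If $\gamma^0=0$, then $L_n=y^0+E$, where
$E=\{x\alpha^0+\beta^0u:x\in\R,\,u\in\R^2\}$.
\item Let $\gamma^0\neq0$. If $c_1^0\ne0$, then $\nu_1=m_1/c_1^0$ is real. If
$c_2^0\ne0$, put $\nu_2=\re(m_2/c_2^0)$. Then
\[L_n=\begin{cases}
y^0+\R\alpha&\text{if }\alpha\ne0,\\
y^0+\R(\nu_1,\nu_2)&\text{if }\alpha=0,\ c_1^0c_2^0\ne0
\text{ and }(\nu_1,\nu_2)\ne0,\\
\R^2&\text{otherwise.}
\end{cases}\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose a sequence of parameters $(t,x,u,u_3)$ with $t\to0$ which yields a
point of $L$ over $n$. We suppress its index.

(i) All $y$-components lie in $y^0+E$. Adding a fixed element of $U$ to
$(x,u,u_3)$ changes the $\Lambda_0$-component only by $O(t)$, and it can be
used to shift the $y$-component by any vector of $E$.

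(ii) The points of the sequence have the coordinates
\begin{gather*}
y=y^0+\gamma^0xu,\qquad t^2\gamma^0u\to\alpha,\qquad t^2\gamma^0x\to\beta,\\
t(m_1^0+c_1^0u_1)\to m_1,\qquad t\bigl(m_2^0+c_2^0(u_2+iu_3)\bigr)\to m_2,
\end{gather*}
while $\gamma=0$ and $c=0$. In particular $tu_j\to\nu_j$ whenever
$c_j^0\ne0$. We may change $x$ and $u$ without changing $n$, as long as we
retain the limits of $t^2x$, of $t^2u$, and of those $tu_j$ for which
$c_j^0\ne0$.

In the first two cases $|u|\to\infty$, and the line $\R u$ converges to
$\R\alpha$ or to $\R(\nu_1,\nu_2)$, respectively. This gives the inclusion
$\subset$. It also forces $x\to0$, so that $\beta=0$. Replacing $x$ by $s/|u|$
with $s\in\R$, we reach every point of the line.

In the remaining case $\alpha=0$. Let $w\in\R^2$. Suppose first that $\nu_j=0$
for all $j$ with $c_j^0\neq0$. We take $x=1+\beta/(\gamma^0t^2)$ and
$u=w/(\gamma^0x)$. Then $u$ is bounded for small $t$, and we obtain
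$y^0+w\in L_n$. Otherwise exactly one $c_j^0$ is non-zero, and $\nu_j\ne0$.
Again $|u|\to\infty$ and $\beta=0$. If $w_j\ne0$, we take
\[u=\frac{\nu_j}{t\,w_j}\,w,\qquad x=\frac{t\,w_j}{\gamma^0\nu_j}\]
and obtain $y^0+w\in L_n$. Since $L_n$ is closed, it equals $\R^2$.
\end{proof}

\begin{prop}\label{prop:rational}
If $\theta$ is rational, then $X$ is a zero set.
\end{prop}

\begin{proof}
The orbit $H\lambda^0$ spirals and need not be semialgebraic. We therefore
enlarge $H$ to the group $\tilde H$ generated by $U$, the $d_t$, and the
$r_\zeta$ with $\zeta\in T$. The closure $\tilde X$ of $\tilde H\lambda^0$ is
semialgebraic. As $T$ is compact and $U\lambda^0$ is closed, the points of
$\tilde X$ of positive level form the orbit $\tilde H\lambda^0$. By
Lemma~\ref{lem:rotate} its points of level $0$ form the set $X^0$.

\emph{Fibres of positive level.} An element of $\tilde H$ which fixes $n^0$
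preserves the level. So it has the form $r_\zeta u'$ with $\zeta\in T$ and
$u'\in U$. This is a Jordan decomposition, so that $r_\zeta$ and $u'$ both fix
$n^0$. Then $r_\zeta$ fixes $\lambda^0$. The stabilizer of $n^0$ in $U$ is a
vector space, and it acts on $\R^2\times\{n^0\}$ by translations. Hence
$\tilde X_{n^0}=X_{n^0}$, and this fibre is an affine subspace. By
equivariance all non-empty fibres of $\tilde X$ of positive level are affine
subspaces, and $\tilde X_n=X_n$ for $n\in Hn^0$.

\emph{Fibres of level zero.} Here $\tilde X_n=X_n$ is the union of the sets
$L_{n'}$ with $n'=r_\zeta^{-1}n$, $\zeta\in T$. We apply
Lemma~\ref{lem:fibres}. If $\gamma^0=0$, or $\alpha\ne0$, or $c_1^0c_2^0=0$,
then all non-empty $L_{n'}$ are the same affine subspace. Now let
$\gamma^0c_1^0c_2^0\ne0$ and $\alpha=0$. If $m_1=0$, then each non-empty
$L_{n'}$ is $y^0+\R(0,1)$ or $\R^2$. If $m_1\ne0$, then $L_{n'}$ is empty
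unless $m_1/(\zeta_1c_1^0)$ is real. This leaves two values of $\zeta_1$.
Because $\theta$ is rational, it leaves only finitely many $\zeta\in T$. In
all cases $\tilde X_n$ is a finite union of affine subspaces.

Now Proposition~\ref{prop:sufficient} shows that $\tilde X$ is a zero set.
Every point $n$ of $\overline{Hn^0}$ lies in $Hn^0$ or has level $0$, and in
both cases we have seen that $\tilde X_n=X_n$. Thus
\[X=\tilde X\cap\bigl(\R^2\times\overline{Hn^0}\bigr)\]
is an intersection of two zero sets.
\end{proof}

\begin{prop}\label{prop:irrational}
If $\theta$ is irrational and $\gamma^0c_1^0c_2^0\ne0$, then $X$ is not a zero
set.
\end{prop}

\begin{proof}
Consider the point $n$ of level $0$ with $m=(c_1^0,c_2^0)$ and all other
coordinates zero. Let $\zeta\in T=\T^2$ and $n'=r_\zeta^{-1}n$. By
Lemma~\ref{lem:fibres} the fibre $L_{n'}$ is empty unless $\zeta_1=\pm1$. If
$\zeta_1=\pm1$, then it is not empty, as the choice $x=0$, $u_1=\zeta_1/t$,
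$u_2+iu_3=\overline{\zeta_2}/t$ shows. It is then the line
$y^0+\R(\zeta_1,\re\zeta_2)$. Lemma~\ref{lem:rotate} gives
\[X_n=y^0+\{w\in\R^2:|w_2|\le|w_1|\}.\]
This fibre has interior points and is not the whole plane, so
Lemma~\ref{lem:necessary} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be rational. If $n^0=0$, then $H\lambda^0$ is a point. All other
orbit closures are zero sets by Proposition~\ref{prop:rational}. So (i)
follows from Theorem~\ref{thm:criterion}.

Let $\theta$ be irrational. Suppose that $l\in\fg_\theta^\ast$ is non-zero on
the Lie algebra of $Z$ and that $\gamma c_1c_2\ne0$ at the point
$l|V_0\in\Lambda_0$. This excludes only a proper algebraic subset of
$\fg_\theta^\ast$. Write $\mcK(l)=\pi_{\kappa,\tau}$ with $\kappa\neq0$ and
$\tau=\mcK(l^0)$, $l^0\in\fs^\ast$, and put $\lambda^0=(y^0,n^0)=l^0|V$. The
abelian ideal $V_0$ acts in $\pi_{\kappa,\tau}$ by $1\otimes\tau$. Applying
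(K2) to $G_\theta$ and to $S$, we get $l|V_0\in\overline{Hn^0}$. The set
$\{\gamma c_1c_2=0\}$ is closed and $H$-invariant, so that
$\gamma^0c_1^0c_2^0\ne0$.

Consequently $\lambda^0$ has trivial stabilizer in $H$. Then $V$ is the only
polarization at $l^0$ containing $V$, and $\tau=\rho_{\lambda^0}$. By
Proposition~\ref{prop:irrational} and Theorem~\ref{thm:criterion} the kernel
of $\mcK(l)$ is not $L^1$-determined. This proves~(ii).
\end{proof}

\begin{rem}
Let $G_\bullet$ be the completely solvable group obtained from $\delta_t=d_t$.
The rotations $r_\zeta$ define an action of $\T^2$ on $G_\bullet$ by
automorphisms. The group $G_\theta$ is the closed subgroup of
$G_\bullet\rtimes\T^2$ given by $\zeta=(t^i,t^{i\theta})$, and it acts simply
transitively on $(G_\bullet\rtimes\T^2)/\T^2$. Thus all the groups $G_\theta$
are isometric to one another for suitable left invariant Riemannian metrics.
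So the geometry of an exponential group does not determine whether it is
primitive $\ast$-regular either.
\end{rem}

\end{document}
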